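\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath,longtable}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_Q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The Number of Ternary Self-Dual Codes of Length 28}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of inequivalent ternary self-dual codes is known for lengths
at most $24$. We give an explicit formula for this number for every length,
refined by the number of codewords of weight $3$.
By evaluating the formula, we show that there are exactly $2251754$
inequivalent ternary self-dual codes of length $28$, and we determine
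how many of them have each minimum weight.
\end{abstract}

\section{Introduction}\label{Sec:1}

How many self-dual codes of a given length and minimum weight are there, up to
equivalence? The usual way to answer this question is to construct codes until
the mass formula is satisfied. The number of codes grows so quickly that
this is possible only for a few lengths.

Throughout, a code of length $n$ is a subspace $C$ of $\FF_3^n$. It is
{\em self-dual} if it equals its orthogonal complement for the standard inner
product. In this case $4$ divides $n$, all weights are multiples of $3$, and
the minimum weight is at most $3\lfloor n/12\rfloor+3$ \cite{MS}.
Codes attaining this bound are {\em extremal}.
Let $G_n$ be the group of $n\times n$ monomial matrices over $\FF_3$.
Codes in the same $G_n$-orbit are {\em equivalent}, and $\Aut(C)$ denotes the
stabilizer of $C$ in $G_n$.

For $n=4,8,12,16,20$ there are $1,1,3,7,24$ inequivalent self-dual codes,
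respectively \cite{CPS,MPS,PSW}. Harada and Munemasa \cite{HM} settled length
$24$. Besides the two extremal codes of \cite{LPS}, there are $166$ codes of
minimum weight $6$ and $170$ codes of minimum weight $3$.
For length $28$, Harada, Munemasa and Venkov \cite{HMV} proved that there are
exactly $6931$ inequivalent extremal codes. Recently, Araya and Harada \cite{AH}
classified the maximal self-orthogonal codes of length $25$, and they recorded
the lower bound $2002670$ for the number of inequivalent self-dual codes of
length $28$. We determine the exact numbers.

\begin{thm}\label{thm}
Up to equivalence, the number of ternary self-dual $[28,14,6]$ codes is
$2114979$, and the number of ternary self-dual $[28,14,3]$ codes is $129844$.
In total, there are $2251754$ inequivalent ternary self-dual codes of length $28$.
\end{thm}

Theorem~\ref{thm} is obtained from Theorem~\ref{thm:all}, which gives, for every
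length, the number of inequivalent self-dual codes with any prescribed number of
codewords of weight $3$. The method counts the codes without constructing them,
so it does not produce generator matrices. It also does not separate the
minimum weights $d\ge6$ from each other; at length $28$ we use \cite{HMV} for this.

The starting point is Burnside's lemma, which Hou \cite{Hou} applied to binary
self-orthogonal codes of small dimension. Decomposing a self-dual code under an
automorphism of order prime to $3$ is a standard technique (see \cite{Huf}).
Here automorphisms of all orders are needed, and the weight $3$ codewords are
taken into account by a sieve.
The numerical evaluation in Section~\ref{Sec:28} was carried out without running
a computer program, so we tabulate the intermediate values. The same values
reproduce the counts of \cite{HM} and \cite{AH}.

\section{Preliminaries}\label{Sec:Pre}

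Let $K$ be a finite field of odd order $Q$. A {\em space} is a finite-dimensional
$K$-vector space with a nondegenerate symmetric or Hermitian form.
We write $\langle a\rangle$ for a line spanned by a vector of norm $a$.
A subspace $L$ with $L=L^\perp$ is called a {\em Lagrangian}.
For a space $W$ of dimension $w$ and Witt index $\nu$, put $\delta=w-2\nu$ in the
symmetric case and $\delta=w-2\nu+\frac12$ in the Hermitian case.
For $r'\le r\le\nu$, the number of totally isotropic $r$-subspaces containing a
given totally isotropic $r'$-subspace is
\begin{equation}\label{Eq:I}
I(W;r',r)=\gb{\nu-r'}{r-r'}\ \prod_{k=\nu-r}^{\nu-r'-1}(Q^{k+\delta}+1)
\end{equation}
(see \cite[Section 9.4]{BCN}). We put $I(W;r',r)=0$ if $r>\nu$.
A Hermitian space has $\nu=\lfloor w/2\rfloor$. For the symmetric space
$\langle a_1\rangle\perp\dots\perp\langle a_w\rangle$ over $\FF_3$, with the $a_j$
regarded as integers $\pm1$, we have $w-2\nu=0,1,2,1$ according as
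$\sum a_j\equiv0,1,2,3\pmod 4$.

In the following two lemmas, the sums run over sequences of nonnegative integers.
The first is the formula of Birkhoff and Delsarte.

\begin{lem}[{see \cite{Bu} and \cite[Chapter II]{Mac}}]\label{Lem:Bir}
Let $R$ be a discrete valuation ring with prime element $\pi$ and residue field
of order $Q$. Put $w_i=\#\{j\mid b_j>i\}$. Then the number of submodules of the
finite module $\bigoplus_j R/(\pi^{b_j})$ is
\begin{equation}\label{Eq:Bir}
\sum_{\substack{r_0\ge r_1\ge\cdots\\ r_i\le w_i}}\ \prod_{i\ge0}
Q^{r_{i+1}(w_i-r_i)}\gb{w_i-r_{i+1}}{r_i-r_{i+1}}.
\end{equation}
\end{lem}

We need an analogue for Lagrangians. The passage to graded subspaces in its
proof is an idea of De Concini, Lusztig and Procesi \cite{DLP}.

\begin{lem}\label{Lem:Key}
Let $N$ be a skew-adjoint nilpotent endomorphism of a space $V$. Suppose that
$V$ is an orthogonal sum of $N$-cyclic subspaces $V_j$ of odd dimensions $2h_j+1$.
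Write $V_j$ as an orthogonal sum of $h_j$ hyperbolic planes and a line
$\langle a_j\rangle$. For $i\ge0$, let $W_i$ be the orthogonal sum of the
$\langle a_j\rangle$ with $h_j\ge i$, and put $w_i=\dim W_i$.
Then the number of $N$-invariant Lagrangians of $V$ is
\begin{equation}\label{Eq:Key}
\sum_{w_0/2=r_0\ge r_1\ge\cdots}\ \prod_{i\ge0}
Q^{r_{i+1}(w_i-r_i)}\,I(W_i;r_{i+1},r_i).
\end{equation}
The sum is empty if $w_0$ is odd.
\end{lem}

\begin{proof}
We first construct a grading. Let $v$ generate $V_j$ and put $h=h_j$.
By nondegeneracy, $c=(N^{2h}v,v)\ne0$. Suppose that $i<2h$ is maximal with
$b=(N^iv,v)\neq0$. Since $\bar b=(-1)^ib$ and $\bar c=c$, replacing $v$ by
$v-\frac{b}{2c}N^{2h-i}v$ makes this product zero and does not change those with
larger $i$. So we may assume that $(N^iv,v)=0$ for all $i\ne2h$.
Give $N^iv$ the degree $i-h$. Then $V=\bigoplus_iV(i)$, the map $N$ has degree $1$,
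and $V(i)\perp V(i')$ unless $i+i'=0$. We may identify $V(0)$ with $W_0$, and then
$N^i$ maps $V(-i)$ bijectively onto $W_i$.

Let $\fg=\bigoplus_i\fg_i$ be the graded additive group of skew-adjoint
endomorphisms of $V$. We claim that $[N,\fg_i]=\fg_{i+1}$ for $i\ge0$.
The linear maps between two cyclic summands of dimensions $a$ and $b$ form a space
$K[X,Y]/(X^a,Y^b)$, on which $[N,\cdot\,]$ is multiplication by $X-Y$, and in which
$X^kY^l$ has degree $k+l-(a+b-2)/2$. The cokernel $K[X]/(X^{\min(a,b)})$ lies in
degrees $\le0$. Hence every endomorphism of degree $i+1$ is the commutator of $N$
with one of degree $i$. Taking skew-adjoint parts proves the claim.

Let $U$ be the group of isometries $u$ such that $u-1$ has only components of
positive degree. It acts on $A=N+\fg_{\ge2}$ by conjugation. If $X\in\fg_i$ with
$i\ge1$, then $(1+X/2)(1-X/2)^{-1}\in U$ changes any element of $A$ by $[X,N]$
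modulo $\fg_{\ge i+2}$. By the claim and induction on the degree, $U$ is transitive
on $A$. Thus all elements of $A$ have the same number of invariant Lagrangians.
This number is therefore $\sum_L\rho(L)$, where $L$ runs over all Lagrangians and
$\rho(L)$ is the proportion of elements of $A$ preserving $L$.

The lowest-degree components of the vectors of a Lagrangian $L$ span a graded
Lagrangian $\gr L$. Fix a graded Lagrangian $M$ and a graded Lagrangian
complement $M'$, and put
\[
\fn=\{X\in\fg\mid XM\subset M',\ XM'=0\}.
\]
This is a graded complement in $\fg$ to the stabilizer of $M$. Hence
$\rho(M)=1/\#\fn_{\ge2}$ if $NM\subset M$, and $\rho(M)=0$ otherwise.
A Lagrangian $L$ with $\gr L=M$ meets $M'$ trivially, and is the graph of a map
$M\to M'$ that raises degrees. So these $L$ are exactly the subspaces $(1+X)M$
with $X\in\fn_{\ge1}$. Since $1+X\in U$, they all satisfy $\rho(L)=\rho(M)$.
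It follows that each $N$-invariant graded Lagrangian $M$ contributes $\#\fn_1$ to
$\sum_L\rho(L)$, and the other graded Lagrangians contribute nothing.

Put $r_i=\dim M(-i)$ for $i\ge0$. Then $M(i)$ is the annihilator of $M(-i)$ in
$V(i)$, and has dimension $w_i-r_i$. An element $X\in\fn_1$ amounts to an arbitrary
choice of the pairings $(Xx,x')$ on $M(-i-1)\times M(i)$ for $i\ge0$. Thus
\[
\#\fn_1=\prod_{i\ge0}Q^{r_{i+1}(w_i-r_i)}.
\]
Finally, $NM(i)\subset M(i+1)$ is equivalent to $NM(-i-1)\subset M(-i)$.
So, by putting $M_i=N^iM(-i)$, the $N$-invariant graded Lagrangians correspond
to the chains $M_0\supset M_1\supset\cdots$ in which $M_i\subset W_i$ and $M_0$ is a
Lagrangian of $W_0$. Choosing the $M_i$ in decreasing order of $i$ gives
$\prod_iI(W_i;r_{i+1},r_i)$ chains with given dimensions.
\end{proof}

\section{Self-dual codes with a given automorphism}\label{Sec:Aut}

A {\em cycle} is a triple $c=(l,\varepsilon,\eta)$ with $l\ge1$ and
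$\varepsilon,\eta\in\{\pm1\}$. It stands for the space $\FF_3^l$, with $\eta$ times
the standard inner product, together with the isometry
$e_1\mapsto e_2\mapsto\dots\mapsto e_l\mapsto\varepsilon e_1$.
For a finite multiset $\lambda$ of cycles, let $(V,g)$ be the orthogonal sum of its
members, and let $F(\lambda)$ be the number of $g$-invariant Lagrangians of $V$.
If every $\eta$ is $1$, then $F(\lambda)$ is the number of self-dual codes fixed by
a monomial matrix of signed cycle type $\lambda$.

For each cycle write $l=3^am$ with $3\nmid m$. For a monic irreducible polynomial
$f\ne x$ over $\FF_3$, let $f^*$ be its monic reciprocal, and let $\lambda_f$
consist of the cycles of $\lambda$ with $f\mid x^m-\varepsilon$.
Put $Q=3^{\deg f}$, and define $F_f(\lambda)$ as follows, using one index $j$ for
each member of $\lambda_f$.
\begin{itemize}
\item[(i)] If $f=x\pm1$, it is the sum (\ref{Eq:Key}) in the symmetric case, with
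$h_j=(3^a-1)/2$ and $a_j=(-1)^am\eta\bmod3$.
\item[(ii)] If $f=f^*$ and $\deg f>1$, it is the sum (\ref{Eq:Key}) in the Hermitian
case, with $h_j=(3^a-1)/2$ and $a_j=1$.
\item[(iii)] If $f\ne f^*$, it is the sum (\ref{Eq:Bir}) with $b_j=3^a$.
\end{itemize}

\begin{prop}\label{Prop:F}
We have $F(\lambda)=\prod F_f(\lambda)$, with one factor for each set $\{f,f^*\}$.
\end{prop}

\begin{proof}
As an $\FF_3[x]$-module, a cycle is $\FF_3[x]/((x^m-\varepsilon)^{3^a})$. So the
$f$-primary component $V_f$ of $V$ has one summand $\FF_3[x]/(f^{3^a})$ for each
member of $\lambda_f$, and these summands are mutually orthogonal.
An invariant subspace is the sum of its primary components, and
$V_f\perp V_{f'}$ unless $f'=f^*$. Hence the sets $\{f,f^*\}$ can be treated
separately. If $f\ne f^*$, then the component of an invariant Lagrangian in $V_f$ is
an arbitrary submodule, and its component in $V_{f^*}$ is the annihilator.
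This gives (iii).

Suppose that $f=f^*$, and let $g=\sigma u$ be the Jordan decomposition on $V_f$.
Then $V_f$ is a vector space over the field $K=\FF_3[\sigma]$ of order $Q$.
Its form is the trace of a unique $K$-valued form that is Hermitian for
$\sigma\mapsto\sigma^{-1}$ (symmetric if $\deg f=1$). The map $N=(u-1)(u+1)^{-1}$ is
skew-adjoint and nilpotent, each summand is $N$-cyclic of dimension $3^a$ over $K$,
and the $g$-invariant subspaces are the $N$-invariant $K$-subspaces.
So Lemma~\ref{Lem:Key} applies. All Hermitian lines are isometric, which gives (ii).

If $f=x-\zeta$ with $\zeta=\pm1$, then a summand has the orthogonal basis
$\sum_{k=0}^{m-1}\zeta^kg^{3^ak}e_i$ $(1\le i\le3^a)$, whose vectors have norm $m\eta$.
Comparing determinants gives $a_j=(-1)^{h_j}m\eta$. Since $h_j\equiv a\pmod 2$,
this gives (i).
\end{proof}

\section{Self-dual codes of arbitrary length}\label{Sec:All}

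A {\em triad} is a one-dimensional code spanned by a vector of weight $3$.
Join two triads of a self-dual code $C$ if their supports meet, and let
$\kappa(C)$ be the number of connected components of this graph.
Thus $\kappa(C)=0$ if and only if $C$ has no codeword of weight $3$.
Let $E_4$ be the self-dual $[4,2,3]$ code. It has four triads, any two of which
meet, and $\Aut(E_4)$ permutes them transitively. The next lemma is well known
(see \cite{CPS,MPS}).

\begin{lem}\label{Lem:3}
Each component is either a single triad, or the set of four triads of a direct
summand of $C$ equivalent to $E_4$.
\end{lem}

\begin{proof}
By orthogonality, the supports of two adjacent triads share exactly two
coordinates. The two triads then span a self-dual code on four coordinates, which
must be a direct summand of $C$. Any triad meeting these coordinates projects to
a nonzero subcode of this summand, and hence lies in it.
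\end{proof}

Let $t$ and $y$ be indeterminates, and put
\[
\omega(l,\varepsilon,1)=\frac{t^l}{2l},\qquad
\omega(l,\varepsilon,-1)=\frac{(y^l-1)t^{3l}}{2l},\qquad
\omega(\lambda)=\prod_c\frac{\omega(c)^{k_c}}{k_c!},
\]
where $k_c$ is the multiplicity of $c$ in $\lambda$. Define
\[
Z(t,y)=\sum_{n\ge0}t^n\sum_Cy^{\kappa(C)},
\]
where $C$ runs over inequivalent self-dual codes of length $n$, and the term for
$n=0$ is $1$.

\begin{thm}\label{thm:all}
With $F(\lambda)$ given by Proposition~\ref{Prop:F}, we have
\[
Z(t,y)=\sum_\lambda\omega(\lambda)F(\lambda),
\]
where $\lambda$ runs over all finite multisets of cycles.
\end{thm}

\begin{proof}
A {\em packing} is a set of triads with pairwise disjoint supports.
For $g\in\Aut(C)$ put
\[
\phi(C,g)=\sum_X\ \prod_{O}(y^{\#O}-1),
\]
where $X$ runs over the $g$-stable packings in $C$, and $O$ runs over the orbits of
$g$ on $X$. We claim that the average of $\phi(C,g)$ over $\Aut(C)$ is $y^{\kappa(C)}$.

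By Lemma~\ref{Lem:3}, a packing in $C$ is a choice of at most one triad from each
component. So $\phi(C,g)$ is a product over the orbits of $g$ on the components.
An orbit of $l$ single triads gives the factor $1+(y^l-1)=y^l$. An orbit of $l$
copies of $E_4$ gives $1+b(y^l-1)$, where $b$ is the number of triads fixed by
$g^l$ in one copy. Let $H\subset\Aut(C)$ be the product of the automorphism groups
of all summands $E_4$, and let $g$ range uniformly over a coset of $H$.
The restrictions of $g^l$, one for each orbit of copies, are then independent and
uniformly distributed in $\Aut(E_4)$. By transitivity, each $b$ has mean $1$.
This proves the claim.

The class of $C$ contains $\#G_n/\#\Aut(C)$ codes. Hence the coefficient of $t^n$
in $Z$ is
\[
\frac1{\#G_n}\sum_C\sum_{g\in\Aut(C)}\phi(C,g),
\]
where $C$ now runs over all self-dual codes of length $n$. We sum over $X$ first.
The packings of size $k$ in $\FF_3^n$ form a single $G_n$-orbit. Fix one of them,
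$X$, with stabilizer $G_X$ and span $D$. The contribution of the packings of
size $k$ is the average over $g\in G_X$ of
\[
\#\{C\mid D\subset C=C^\perp,\ gC=C\}\cdot\prod_O(y^{\#O}-1).
\]
The self-dual codes containing $D$ correspond to the Lagrangians of $D^\perp/D$.
In $\FF_3^3$, the quotient of $(1,1,1)^\perp$ by $\FF_3(1,1,1)$ is spanned by the
image of $(1,-1,0)$, which has norm $-1$. Thus
\[
D^\perp/D\cong\langle1\rangle^{n-3k}\perp\langle-1\rangle^k.
\]
The action on this space is a surjective homomorphism
$G_X\to G_{n-3k}\times G_k$, and $g$ permutes the last $k$ coordinates as it permutes
$X$. So we may average over $G_{n-3k}\times G_k$ instead. The proportion of elements
of this group with cycle type $\lambda$ is $\prod_c((2l)^{k_c}k_c!)^{-1}$, and the
theorem follows.
\end{proof}

\begin{cor}\label{Cor:all}
The number of inequivalent self-dual codes of length $n$ is the coefficient of $t^n$
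in $Z(t,1)$. The number of those with minimum weight at least $6$ is the coefficient
of $t^n$ in $Z(t,0)$. The number of those with exactly $\beta$ codewords of weight $3$
is the sum, over $a,b\ge0$ with $2a+8b=\beta$, of the coefficient of $y^at^{n-4b}$
in $(1-yt^4)Z(t,y)$.
\end{cor}

\begin{proof}
The first two statements are immediate. Up to equivalence, a self-dual code is
uniquely of the form $E_4^b\oplus C'$, where $C'$ has no summand $E_4$.
The generating function of such codes $C'$ is therefore $(1-yt^4)Z$.
By Lemma~\ref{Lem:3}, $E_4^b\oplus C'$ has $8b+2\kappa(C')$ codewords of weight $3$.
\end{proof}

\section{Self-dual codes of length 28}\label{Sec:28}

In this section, we evaluate the coefficient of $t^{28}$ in
Theorem~\ref{thm:all} for $y=1$ and $y=0$. We first factor the sum.

Say that $f$ has {\em level} $j$ if the order of its roots is $2^j$ times an odd
number, and let $F^{(j)}$ be the product of the factors of level $j$ in
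Proposition~\ref{Prop:F}. The cycles with $l$ odd and $\varepsilon=1$ affect only
level $0$. The cycles with $\varepsilon=-1$ and $l/2^{j-1}$ an odd integer affect
only level $j\ge1$. Call these the cycles of level $0$ and of level $j$, respectively.
The remaining cycles have $l$ even and $\varepsilon=1$. For a multiset $E$ of the
remaining cycles, put
\[
P_E^{(j)}=\sum_\alpha\omega(\alpha)F^{(j)}(E\cup\alpha),\qquad
P_E=P_E^{(0)},\qquad R_E=\prod_{j\ge2}P_E^{(j)},
\]
where $\alpha$ runs over the multisets of cycles of level $j$.
Replacing $g$ by $-g$ shows that $P_E^{(1)}=P_E$. Hence
\begin{equation}\label{Eq:fac}
Z=\sum_E\omega(E)R_EP_E^2.
\end{equation}

For $l\le28$, the polynomials of type (ii) are those whose roots have order
\[
4,5,7,10,14,17,19,25,28,34,38,50,
\]
and those of type (iii) have roots of order
\[
8,11,13,16,20,22,23,26,32,40,44,46,52,56.
\]
A factor of type (ii) vanishes unless $\#\lambda_f$ is even, and a factor of type (i)
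vanishes unless $\sum a_j\equiv0\pmod4$.

Call $E$ {\em regular of type $(s,p)$} if it has $s$ members, of which $p$ equal
$(6,1,1)$ and the others have $l$ a power of $2$. Define $e\in\{0,1,2,3\}$ by
$e\equiv-\sum a_j\pmod4$, where the sum runs over the members of $E$ and
$a_j=\pm1$ is as in (i). By Proposition~\ref{Prop:F}, the series $P_E$ depends only
on $(s,e,p)$. We denote it by $P_{s,e,p}$. It involves only the powers
$t^e,t^{e+4},\ldots$. For example, the multisets $(1,1,1)^4$, $(1,1,1)(3,1,1)$ and
$(1,1,1)(1,1,-1)$ give
\[
P_{0,0,0}=1+\Big(\frac8{384}+\frac2{12}+\frac{2(y-1)}4\Big)t^4+\cdots.
\]
Define the series $S_{s,e}(z)$ by
\[
\sum_E\omega(E)R_E=\frac{t^{2s}}{4^ss!}\,S_{s,e}(t^4),
\]
where $E$ is regular of type $(s,0)$ with the given $e$.
A cycle $(6,1,1)$ has $a_j=1$ and does not affect $R_E$. So the regular $E$ of
type $(s,p)$ contribute
\begin{equation}\label{Eq:T}
\frac{t^{2s+4p}}{12^p\,p!\;4^{s-p}(s-p)!}\sum_e S_{s-p,\,e+p}(t^4)\,P_{s,e,p}^2
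\end{equation}
to (\ref{Eq:fac}), where $e+p$ is read modulo $4$.

Tables~\ref{Table:S} and~\ref{Table:P} list the coefficients needed for degree $28$.
They are obtained by substituting (\ref{Eq:I})--(\ref{Eq:Key}) into the definitions,
and are rounded for display. Table~\ref{Table:T} lists the resulting coefficients of
$t^{28}$ in (\ref{Eq:T}).

{\scriptsize\setlength{\tabcolsep}{3pt}
\begin{longtable}{c|l|l}
\caption{Coefficients of $1,z,z^2,\ldots$ in $S_{s,e}$}\label{Table:S}\\
\hline
$s,e$&$y=1$&$y=0$\\ \hline
\endfirsthead
\hline $s,e$&$y=1$&$y=0$\\ \hline
\endhead
0,0&$1,.375,.3516,.5830,.8766,2.2708,36.4225,14428.4764$&$1,.375,.1016,.2393,.4762,1.3614,31.3753,14110.7097$\\
1,1&$1,.375,.8516,1.2705,1.9898,5.3319,51.9394$&$1,.375,.6016,-.0732,.8394,2.8053,40.3335$\\
2,2&$1,1.375,2.4766,7.0908,22.8248,176.2341$&$1,1.375,2.2266,3.4971,14.0182,131.3305$\\
3,3&$1,3.375,5.2266,28.5439,101.4439$&$1,3.375,4.9766,15.4502,54.8248$\\
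4,0&$1,6.375,16.1016,131.2549,1060.6207,29601.6391$&$1,6.375,15.8516,87.4111,792.0328,26077.1710$\\
5,1&$1,10.375,49.1016,435.9736,5575.3394$&$1,10.375,48.8516,318.1299,4475.8766$\\
6,2&$1,15.375,125.2266,1545.5752$&$1,15.375,124.9766,1280.4814$\\
7,3&$1,21.375,272.4766$&$1,21.375,272.2266$\\
8,0&$1,28.375,525.8516,16552.5518$&$1,28.375,525.6016,15613.2080$\\
9,1&$1,36.375,927.3516$&$1,36.375,927.1016$\\
10,2&$1,45.375$&$1,45.375$\\
11,3&$1$&$1$\\
12,0&$1,66.375$&$1,66.375$\\
13,1&$1$&$1$\\ \hline
1,3&$0,.5,.4375,.6445,2.1450,10.9190$&$0,-.5,-.4375,-.0195,1.1519,6.2773$\\
2,0&$0,1,2.875,4.5391,10.6807,53.2892,1647.3804$&$0,-1,1.125,.2109,3.5693,30.0761,1436.4473$\\
3,1&$0,1.5,10.8125,22.6211,131.5093,2241.5582$&$0,-1.5,5.1875,5.2539,74.8813,1791.3119$\\
4,2&$0,2,27.75,93.8281,705.0332$&$0,-2,12.25,47.6719,459.2168$\\
5,3&$0,2.5,57.1875,498.5977$&$0,-2.5,22.8125,366.5273$\\
6,0&$0,3,102.625,1972.3672,38249.6514$&$0,-3,37.375,1585.8828,33746.5986$\\
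7,1&$0,3.5,167.5625,5919.0742$&$0,-3.5,56.4375,4893.3008$\\
8,2&$0,4,255.5$&$0,-4,80.5$\\
9,3&$0,4.5$&$0,-4.5$\\
10,0&$0,5,514.375$&$0,-5,145.625$\\
11,1&$0,5.5$&$0,-5.5$\\ \hline
\end{longtable}

\begin{longtable}{c|l|l}
\caption{Coefficients of $t^e,t^{e+4},\ldots$ in $P_{s,e,p}$}\label{Table:P}\\
\hline
$s,e,p$&$y=1$&$y=0$\\ \hline
\endfirsthead
\hline $s,e,p$&$y=1$&$y=0$\\ \hline
\endhead
0,0,0&$1,.1875,.0176,.2706,.3138,.5938,16.8629,1018636.1548$&$1,-.3125,.0488,.0978,.0127,.1261,11.7531,969879.9865$\\
1,1,0&$1,.1875,.2051,1.0714,1.3825,13.2303,102722.7691$&$1,-.3125,-.1387,.2657,-.2025,6.3045,92632.0252$\\
2,2,0&$1,.4375,1.1270,5.4742,25.9900,22461.1885$&$1,-.0625,.2832,1.3248,2.7790,18160.8443$\\
3,3,0&$3,1.8125,7.7871,77.1464,10646.8900$&$-1,.5625,3.9980,23.5941,6935.3284$\\
4,0,0&$8,12.5,16.203,159.171,10312.456,40087131.6$&$8,-7.5,3.953,58.601,5240.183,34405475.9$\\
5,1,0&$40,94.5,417.516,15385.073,13024412.9$&$40,-45.5,61.766,6395.081,9921699.3$\\
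6,2,0&$280,1641.5,30423.11,7669418.6$&$280,-178.5,9104.36,4995561.1$\\
7,3,0&$4200,71442.5,7082351.4$&$3080,16912.5,3927004.2$\\
8,0,0&$2240,132020,8433059.4,5163264855$&$2240,86100,4406449.4,3958754771$\\
9,1,0&$91840,9453780,2797120014$&$91840,6652660,2048431724$\\
10,2,0&$5602240,1667716820$&$5602240,1328781300$\\
11,3,0&$689075520$&$666666560$\\
12,0,0&$44817920,189145628000$&$44817920,180966357600$\\
13,1,0&$16358540800$&$16358540800$\\
1,3,0&$.5,.0938,.5400,1.2662,2.2287$&$-.5,.1563,.3193,.3593,-.1409$\\
2,0,0&$2,.875,.2539,2.4172,9.3373,314.5567$&$2,-1.125,.3789,.7883,1.3947,173.1930$\\
3,1,0&$4,2.25,2.7266,24.8667,445.0036$&$4,-2.75,.7891,7.7163,159.7656$\\
4,2,0&$10,12.875,44.113,893.907$&$10,-7.125,14.863,336.337$\\
5,3,0&$60,164.75,1872.586$&$20,-27.75,567.945$\\
6,0,0&$80,665,5433.78,325931.3$&$80,105,554.78,154698.3$\\
7,1,0&$1120,15498,518539.7$&$1120,4018,200792.2$\\
8,2,0&$22960,868175$&$22960,408975$\\
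9,3,0&$964320$&$872480$\\
10,0,0&$183680,88935560$&$183680,77731080$\\
11,1,0&$22408960$&$22408960$\\ \hline
1,3,1&$1.5,.7813,.7764,6.5378,61.7445$&$.5,-.6563,.6494,2.6749,22.3895$\\
2,0,1&$2,3.875,2.3164,5.9387,96.6951,2104.266$&$2,1.875,-2.0586,2.7161,52.9078,926.155$\\
3,1,1&$4,11.25,15.164,86.853,2949.124$&$4,6.25,-6.273,41.296,1799.965$\\
4,2,1&$10,69.875,207.051,3193.706$&$10,13.875,-13.449,1335.284$\\
5,3,1&$132,817.25,7290.16$&$92,84.75,1118.77$\\
6,0,1&$80,1745,20837.28,847533.5$&$80,1185,4618.28,358908.7$\\
7,1,1&$1120,38178,1385073.2$&$1120,26698,609945.7$\\
8,2,1&$22960,1828295$&$22960,1278375$\\
9,3,1&$1145760$&$1053920$\\
10,0,1&$183680,111252680$&$183680,100048200$\\
11,1,1&$22408960$&$22408960$\\
2,2,1&$1,2.9375,2.8457,17.4713$&$1,-.5625,.6895,9.7535$\\
3,3,1&$9,13.4375,23.736$&$5,-5.8125,7.572$\\
4,0,1&$8,48.5,108.453,611.960$&$8,28.5,-38.797,157.577$\\
5,1,1&$40,364.5,2046.14$&$40,224.5,-109.61$\\
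6,2,1&$280,5781.5$&$280,2881.5$\\
7,3,1&$6360$&$5240$\\
8,0,1&$2240,222740$&$2240,176820$\\
9,1,1&$91840$&$91840$\\ \hline
2,2,2&$1,16.4375,48.127,130.818$&$1,9.9375,-7.842,38.813$\\
3,3,2&$15,118.0625,415.623$&$11,80.8125,-40.416$\\
4,0,2&$8,84.5,1019.703,7904.56$&$8,64.5,737.453,881.87$\\
5,1,2&$40,634.5,17657.77$&$40,494.5,10282.02$\\
6,2,2&$280,16473.5$&$280,12493.5$\\
7,3,2&$8520$&$7400$\\
8,0,2&$2240,313460$&$2240,267540$\\
9,1,2&$91840$&$91840$\\
3,1,2&$4,20.25,217.102$&$4,15.25,71.164$\\
4,2,2&$10,312.875$&$10,220.875$\\
5,3,2&$204$&$164$\\
6,0,2&$80,2825$&$80,2265$\\
7,1,2&$1120$&$1120$\\ \hline
3,1,3&$40,54,2580.797$&$40,-5,1916.234$\\
4,2,3&$118,1215.125$&$118,853.125$\\
5,3,3&$960$&$488$\\
6,0,3&$944,11735$&$944,4695$\\
7,1,3&$14080$&$14080$\\
4,0,3&$80,260$&$80,24$\\
5,1,3&$472$&$472$\\ \hline
4,0,4&$944,6956$&$944,3156$\\
5,1,4&$7600$&$7600$\\ \hline
\end{longtable}
}

\begin{table}[htb]
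\caption{Contributions of regular $E$ at length $28$}\label{Table:T}
\begin{center}{\footnotesize
\begin{tabular}{c|rrrr|rrrr}
\hline
&\multicolumn{4}{c|}{$y=1$}&\multicolumn{4}{c}{$y=0$}\\
$s$&$p=0$&$p=1$&$p=2$&$p\ge3$&$p=0$&$p=1$&$p=2$&$p\ge3$\\ \hline
0&2051735.248&&&&1953852.894&&&\\
1&51382.034&17.353&&&46326.092&1.671&&\\
2&1672.401&198.226&6.921&&1293.815&83.072&$-0.156$&\\
3&296.892&79.400&25.245&20.405&30.096&40.381&5.144&14.789\\
4&104997.796&50.793&37.044&34.670&89936.051&7.968&14.041&17.511\\
5&8760.365&78.680&18.603&32.465&6549.609&8.947&10.563&29.062\\
6&1933.391&205.883&6.107&6.320&1062.278&67.585&3.871&2.982\\
7&1215.589&173.877&2.140&3.112&415.391&86.832&1.459&3.112\\
8&10449.880&100.471&1.744&&7384.507&68.101&1.502&\\
9&7130.687&42.465&0.355&&4934.012&33.965&0.355&\\
10&5332.542&36.878&&&4250.783&33.272&&\\
11&2852.573&10.998&&&2638.120&10.998&&\\
12&2126.292&&&&2035.062&&&\\
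13&640.367&&&&640.367&&&\\ \hline
Sum&2250526.058&995.023&98.159&96.973&2121349.076&442.793&36.780&67.457\\ \hline
\end{tabular}}
\end{center}
\end{table}

It remains to treat the $E$ which are not regular. In describing them, we omit the
members with $l$ a power of $2$, and we write $l$ for $(l,1,1)$ and $\bar6$ for
$(6,1,-1)$. The vanishing conditions leave few possibilities. A cycle $20$ needs
further cycles of total degree at least $10$, and a cycle $28$ cannot occur alone.
A single cycle $10$ or $14$ forces two cycles of length $5$ or $7$, respectively.
Table~\ref{Table:X} gives the coefficients of $t^{28}$ in the corresponding parts of
(\ref{Eq:fac}); all other $E$ contribute zero.

For example, $E=\{14\}$ has $\omega(E)=t^{14}/28$ and
$P_E=2\cdot28\,t^7/14+\cdots$, so it contributes $4^2/28=4/7$.

\begin{table}[htb]
\caption{Contributions of the other $E$ at length $28$}\label{Table:X}
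\begin{center}{\footnotesize
\begin{tabular}{l|rr||l|cc}
\hline
$E$&$y=1$&$y=0$&$E$&$y=1$&$y=0$\\ \hline
one of $12,18,\bar6$&14.856&6.000&$10$, possibly with $6$&$9/10$&$1/20$\\
the same, with $6$&18.051&6.171&$10,10$, possibly with $6$&$5/2$&$3/8$\\
the same, with $6,6$&0.231&0.231&$14$&$4/7$&$4/7$\\
$12,12$&0.104&0.104&$22$&$2/11$&$0$\\
$24$&0.083&0.083&$26$&$4/13$&$4/13$\\ \hline
Sum&33.326&12.590&Sum&4.461&1.304\\ \hline
\end{tabular}}
\end{center}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm}]
The entries of Tables~\ref{Table:T} and~\ref{Table:X} were computed to five decimal
places before rounding, and each has error less than $10^{-3}$. There are fewer
than $50$ entries for each value of $y$, so the total error is less than $0.05$.
For $y=1$ the entries add up to
\[
2250526.058+995.023+98.159+96.973+33.326+4.461=2251754.000,
\]
and for $y=0$ they add up to
\[
2121349.076+442.793+36.780+67.457+12.590+1.304=2121910.000.
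\]
The exact values are integers. By Corollary~\ref{Cor:all}, there are $2251754$
inequivalent self-dual codes of length $28$, of which $2121910$ have minimum weight
at least $6$. The other $129844$ have minimum weight $3$. The minimum weight is at most
$9$, and exactly $6931$ classes have minimum weight $9$ \cite{HMV}. This leaves
$2114979$ classes with minimum weight $6$.
\end{proof}

As a check, we evaluated the coefficient of $t^{24}$ from the same series.
With the terms grouped as above, we obtained
\begin{align*}
280.579+40.945+7.881+2.902+4.778+0.916&\approx338\quad(y=1),\\
145.293+13.373+4.178+2.292+2.347+0.516&\approx168\quad(y=0).
\end{align*}
Since there are two extremal codes of length $24$ \cite{LPS}, this recovers the
numbers $166$ and $170$ of \cite{HM} without using unimodular lattices.

A second check uses length $25$. The maximal self-orthogonal codes of length $25$
correspond to the Lagrangians of $\langle1\rangle^{25}\perp\langle-1\rangle$, taken
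up to the sign of the last coordinate. So the number of inequivalent such codes is
the average of $F$ over $G_{25}\times G_1$. This average factors as in
(\ref{Eq:fac}) and involves the same series. Its evaluation gave $139613.000$,
in agreement with the classification in \cite{AH}.

Finally, we count the codes that are not direct sums of shorter codes.

\begin{cor}
There are exactly $2251408$ inequivalent indecomposable ternary self-dual codes of
length $28$.
\end{cor}

\begin{proof}
The decomposition into indecomposable summands is unique. From the numbers
$1,1,3,7$ in Section~\ref{Sec:1}, there are $1,0,2,4$ indecomposable self-dual codes
of lengths $4,8,12,16$, respectively. Hence a decomposable code of length $28$ is
either the sum of $E_4$ and one of the $338$ codes of length $24$, or one of the
$2\cdot4$ sums of indecomposable codes of lengths $12$ and $16$. The result follows
by subtracting $346$ from $2251754$.
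\end{proof}

\end{document}
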